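\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\db}{\overline\partial}
\newcommand{\cC}{\mathscr{C}^\infty}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title[Closed range and Szeg\H{o} projections of finite rank]
{The closed range problem and Szeg\H{o} projections of finite rank on Levi non-degenerate CR manifolds}
\author{Claude}
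\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact CR manifold with non-degenerate Levi form of signature $(n_-,n_+)$, the Kohn Laplacian has closed range if $|n_--n_+|\neq1$. We prove that this criterion is sharp in every signature it excludes. For each $q$ there is a compact real analytic CR manifold of signature $(q,q+1)$ without closed range, on which all Szeg\H{o} projections have finite rank. The examples are tubes around immersed $(q+1)$-folds in $\CP^{2q+2}$. For these tubes we extend the theorem of Boutet de Monvel and Kohn to mixed signature: closed range, infinite rank of the Szeg\H{o} projection, existence of a filling and injectivity of the immersion are equivalent. We also show that the Kodaira embedding theorem fails for CR manifolds of every mixed signature.
\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries}

\subsection{Introduction and main results}

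For a compact strictly pseudoconvex CR manifold $X$, three properties are equivalent: $X$ embeds in some $\C^K$, $X$ bounds a strictly pseudoconvex complex manifold, and the Kohn Laplacian on functions has closed range in $L^2$ \cite{Bou75,HL75,Koh86}. They always hold if $\dim X\geq5$. In dimension three they can fail \cite{Ros65,Bur79}, and there may be no non-constant CR functions at all \cite{JT83}. Closed range is also the hypothesis behind the description of the Szeg\H{o} kernel by Boutet de Monvel--Sj\"ostrand \cite{BouSj75}, and hence behind the theory of Toeplitz operators \cite{BG81}.

Now let $X$ be compact, of dimension $2n+1$, with non-degenerate Levi form of any signature $(n_-,n_+)$. Let $\Box_b^{(q)}$ be the Kohn Laplacian on $(0,q)$-forms and $\Pi^{(q)}$ the Szeg\H{o} projection onto its kernel. If $q\in\{n_-,n_+\}$ and $\Box_b^{(q)}$ has closed range, then $\Pi^{(q)}$ is a Fourier integral operator with complex phase, by Hsiao \cite{Hs10}. Kohn's estimates give closed range whenever $|n_--n_+|\neq1$ \cite{FK72,Koh86}. Hsiao and Marinescu \cite[\S1]{HM17} asked when it holds in the remaining signatures $(q,q+1)$. They proved it in the presence of a transversal CR circle action. They also showed that the projection on lower energy forms
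\[
\Pi_\lambda^{(q)}:=\mathbf 1_{[0,\lambda]}(\Box_b^{(q)}),\qquad\lambda>0,
\]
is a Fourier integral operator whether or not the range is closed. Shen's semi-classical spectral theory \cite{Sh25} is formulated for the Toeplitz operators $T^{(q)}_{P,\lambda}=\Pi_\lambda^{(q)}P\,\Pi_\lambda^{(q)}$ built from this projection.

As far as we know, no compact non-degenerate CR manifold without closed range was known above dimension three. So it was not known whether, in mixed signature, $\Pi_\lambda^{(q)}$ can differ essentially from $\Pi^{(q)}$. The same borderline case is excluded in the separation theorem of Laurent-Thi\'ebaut--Leiterer \cite{LL02}. Similarly, Brinkschulte--Hill--Nacinovich \cite{BHN16} prove that one of the Kohn--Rossi groups $H_b^q(X)$, $H_b^{q+1}(X)$ has infinite dimension, without deciding which. The perturbation arguments of dimension three do not carry over, since integrability is an overdetermined condition when $n\geq2$.

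Our first result says that closed range can fail in each of these signatures, and that the Szeg\H{o} projection can collapse completely.

\begin{theorem}\label{thm:main}
For every integer $q\geq0$ there is a compact connected real analytic CR manifold $X$ of dimension $4q+3$ and signature $(q,q+1)$ such that, for every Hermitian metric and volume form,
\begin{equation}
\dim\Ker\Box_b^{(j)}<+\infty\quad\text{for all }j=0,\dots,2q+1,
\end{equation}
and neither $\Box_b^{(q)}$ nor $\Box_b^{(q+1)}$ has closed range. Hence the Kohn Laplacian has closed range on all compact CR manifolds of signature $(n_-,n_+)$ if and only if $|n_--n_+|\neq1$.
\end{theorem}

In the other direction there is a geometric sufficient condition, which follows from the classical method of Kohn--Rossi \cite{KR65}.

\begin{theorem}\label{thm:bound}
Let $\Omega$ be a relatively compact domain with smooth boundary $X$ in a complex manifold of dimension $2q+2$. If the Levi form of $\Omega$ has $q+1$ positive and $q$ negative eigenvalues, then $\Box_b^{(q)}$ has closed range on $X$.
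\end{theorem}

We deduce Theorem \ref{thm:main} from a complete answer to the question of Hsiao and Marinescu for tubes. Put $m=q+1$, let $Y$ be a connected projective manifold of dimension $m$, and let
\[
f:Y\longrightarrow\CP^{2m}
\]
be a generically injective holomorphic immersion. Let $d$ be the degree of $f(Y)$, and let $N=f^*T\CP^{2m}/TY$ carry the quotient Fubini--Study metric. For small $\eps_0>0$ the normal exponential map
\begin{equation}\label{eq:F}
F:U:=\{v\in N:|v|<\eps_0\}\longrightarrow\CP^{2m}
\end{equation}
is a local diffeomorphism. We give $U$ the complex structure which makes $F$ holomorphic, and set $U_\eps=\{|v|<\eps\}$ and $X_\eps=\partial U_\eps$. Then $X_\eps$ is real analytic, and the Levi form of $U_\eps$ has $q$ positive and $q+1$ negative eigenvalues. Thus $U_\eps$ lies on the side opposite to the one in Theorem \ref{thm:bound}.

\begin{theorem}\label{thm:tube}
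For all sufficiently small $\eps>0$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Box_b^{(q)}$ has closed range on $X_\eps$.
\item[(ii)] $\dim\Ker\Box_b^{(q)}=+\infty$.
\item[(iii)] $X_\eps$ is CR diffeomorphic to the boundary of a domain as in Theorem \ref{thm:bound}.
\item[(iv)] $f$ is an embedding.
\item[(v)] $\int_Yc_m(N)=d^2$.
\end{enumerate}
If they fail, then $\Ker\Box_b^{(j)}$ has finite dimension for every $j$, and $\Ker\Box_b^{(q)}$ consists of smooth forms.
\end{theorem}

Every $Y$ admits an immersion of this kind which is not an embedding, see \S\ref{sec:examples}. For such immersions we obtain the following consequences. The first shows that the hypothesis $\lambda>0$ in \cite{HM17,Sh25} cannot be removed in any signature $(q,q+1)$.

\begin{corollary}\label{cor:main}
Suppose that $f$ is not an embedding and that $\eps$ is small.
\begin{enumerate}
\item[(a)] Let $P\in L^1_{\rm cl}(X_\eps;T^{*0,q}X_\eps)$ be formally self-adjoint with positive definite principal symbol, and let $0\leq\chi\in\cC_c(\R_+)$, $\chi\not\equiv0$. Then
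\[
\lim_{k\to+\infty}k^{-2m}\Tr\chi(k^{-1}T^{(q)}_{P,\lambda})>0\quad\text{for every }\lambda>0,
\]
whereas $\chi(k^{-1}\Pi^{(q)}P\,\Pi^{(q)})=0$ for all large $k$.
\item[(b)] The Kohn--Rossi group $H_b^q(X_\eps)$ has finite dimension, and $H_b^{q+1}(X_\eps)$ is not Hausdorff.
\item[(c)] As $\eps\to0$, the CR structures of $X_\eps$ converge in $\cC$ to a CR structure with a free transversal CR circle action, for which $\Box_b^{(q)}$ has closed range and infinite dimensional kernel.
\end{enumerate}
\end{corollary}

Tubes also settle a related question. In mixed signature one embeds CR manifolds by sections of a positive line bundle $L$ rather than by functions. This has been done under a spectral gap hypothesis \cite{Hs18} or with a transversal group action \cite{HLM21,HY26}. It has been asked whether positivity alone produces sections when $n_-,n_+\geq2$, see \cite{HM12,Hs15}. It does not.

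\begin{theorem}\label{thm:kodaira}
For all $n_-,n_+\geq1$ there are a complex manifold $U$, a positive holomorphic line bundle $L\to U$, and a compact connected real analytic hypersurface $X\subset U$ of signature $(n_-,n_+)$ with the following properties. No power $L^k$, $k\geq1$, has a non-zero CR section on $X$, and every smooth CR map from $X$ to a projective space is constant.
\end{theorem}

The manifolds $U$ in Theorem \ref{thm:kodaira} are leaf spaces of the kind introduced by Falla Luza--Loray--Pereira \cite{FLP24} to construct neighborhoods without meromorphic functions. We add the line bundle and pass to the boundary. A Levi-flat counterexample to Kodaira embedding was found by Adachi \cite{Ad14}.

The main work is the implication (ii)$\Rightarrow$(iv). A $\db_b$-closed $(0,q)$-form on $X_\eps$ defines a $\db$-closed current on $U$, which we integrate over projective translates of $Y$. The result is holomorphic in the translate and vanishes for translates contained in $U_\eps$, so it vanishes identically. For a general translate it is a sum of local residues. Only $\int_Yc_m(N)$ of the $d^2$ intersection points with $f(Y)$ contribute, because the others lie on different sheets of $U$. Monodromy then forces each residue to vanish separately. Degenerating the translates to linear spaces shows that the current annihilates all closed forms on $U$.

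Integration of cohomology classes over cycles goes back to Andreotti--Norguet \cite{AN67}. The study of partial sums of residues belongs to the converse of Abel's theorem, see Griffiths \cite{Gr76}. Our monodromy lemma adapts the proof of Harris's uniform position principle \cite[Ch.~III]{ACGH85}. We do not claim the converse of Theorem \ref{thm:bound} for CR manifolds other than these tubes.

\subsection{Elements of the $\db$-theory}

Let $X$ be a compact oriented real hypersurface in a complex manifold $U$ of dimension $n+1$. We write $\mathcal B^{p,j}=\cC(X,T^{*p,0}U\otimes T^{*0,j}X)$, so that $\mathcal B^{0,j}=\Omega^{0,j}(X)$. Smooth $(p,j)$-forms on $U$ restrict onto $\mathcal B^{p,j}$, and restriction carries $\db$ to $\db_b$. The wedge product pairs the bundles underlying $\mathcal B^{p,j}$ and $\mathcal B^{n+1-p,n-j}$ perfectly, with values in the top degree forms on $X$.

Suppose that $X=\partial\Omega$ with $\Omega\Subset U$. The Levi form of $\Omega$ is always computed from a defining function which is negative in $\Omega$. Condition $Z(j)$ means that it has at least $n+1-j$ positive or at least $j+1$ negative eigenvalues at each point. Fix a Hermitian metric. Let $\mathcal A^{p,j}$ be the space of $(p,j)$-forms smooth on $\overline\Omega$, and put $\mathcal D^{p,j}=\mathcal A^{p,j}\cap\operatorname{Dom}\db{}^*$.

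\begin{theorem}[{\cite{KR65}, \cite[\S\S3.1, 3.2, 5.3]{FK72}}]\label{thm:KR}
Suppose that $\Omega$ satisfies $Z(j)$.
\begin{enumerate}
\item[(a)] The harmonic space $\mathcal H^{p,j}$ is a finite dimensional subspace of $\mathcal A^{p,j}$. The Neumann operator $G:\mathcal A^{p,j}\to\mathcal D^{p,j}$ is continuous in the $\cC$-topology. Every $\db$-closed $\alpha\in\mathcal A^{p,j}$ orthogonal to $\mathcal H^{p,j}$ equals $\db\,\db{}^*G\alpha$.
\item[(b)] If $v\in\mathcal B^{n+1-p,n-j}$ is $\db_b$-closed and $\int_X\theta\wedge v=0$ for all $\theta\in\mathcal H^{p,j}$, then $v$ is the restriction of a $\db$-closed element of $\mathcal A^{n+1-p,n-j}$.
\end{enumerate}
\end{theorem}

We also need the uniform version of the Andreotti--Grauert approximation theorem.

\begin{theorem}[{\cite[\S12]{HeLe88}}]\label{thm:Runge}
Let $\rho:U\to[0,b)$ be smooth and proper, and let $0<t<b$. Suppose that on $\{\rho\geq t\}$ we have $d\rho\neq0$ and the complex Hessian of $\rho$ has at least $\kappa\geq1$ positive eigenvalues. Then every $\db$-closed $(p,n+1-\kappa)$-form smooth on $\{\rho\leq t\}$ is a uniform limit there of smooth $\db$-closed forms on $U$.
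\end{theorem}

In \cite{HeLe88} the approximating forms are continuous. To make them smooth, write each as $v+\db w$ with $v$ smooth and $w$ continuous, and regularize $w$.

We shall use the following fact several times. Let a $\db$-closed smooth form be given on the source of a holomorphic submersion, with support proper over the base. Then its integral along the fibers is $\db$-closed.

\subsection{Non-degenerate CR manifolds and positive tubes}

Let $X$ be a compact CR manifold of signature $(n_-,n_+)$, with any Hermitian metric and volume form. Changing the sign of the contact form exchanges $n_-$ and $n_+$. We write $(\cdot|\cdot)$ for the $L^2$ product and $\|\cdot\|_s$ for the Sobolev norms, and we use the Gaffney extension of $\Box_b^{(j)}$. For $j\notin\{n_-,n_+\}$ this operator is subelliptic. It then has discrete spectrum, a finite dimensional kernel, and a Green operator $G_b$ which preserves smoothness \cite[\S5.4]{FK72}. For hypersurfaces the same holds on $\mathcal B^{p,j}$.

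\begin{definition}
Let $Y$ be a compact connected complex manifold and $N\to Y$ a Griffiths positive Hermitian holomorphic vector bundle. A \emph{positive tube} is a set $U=\{v\in N:|v|<\eps_0\}$ with a complex structure for which the zero section is a holomorphic embedding of $Y$, and the tautological identification of its normal bundle with $N$ is holomorphic. We put $\rho=|v|^2$, $U_\eps=\{\rho<\eps^2\}$ and $X_\eps=\partial U_\eps$.
\end{definition}

Griffiths positivity passes to quotients and to pull-backs by immersions, so \eqref{eq:F} defines a positive tube.

\begin{lemma}\label{lem:tube}
Let $U$ be a positive tube, with $N$ of rank $\kappa$. Identify $X_\eps$ with the unit sphere bundle of $N$ by dilation. As $\eps\to0$, its CR structure converges in $\cC$ to the one induced by the total space of $N$. After decreasing $\eps_0$, the complex Hessian of $\rho$ has $\kappa$ positive eigenvalues on $U\setminus Y$, and the Levi form of each $U_\eps$ has $\kappa-1$ positive and $\dim Y$ negative eigenvalues.
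\end{lemma}

\begin{proof}
Let $(z,w)$ be local holomorphic coordinates on $U$ with $Y=\{w=0\}$. The functions $v\mapsto(z(\eps v),\eps^{-1}w(\eps v))$ are holomorphic coordinates for the dilated complex structure. They are smooth in $(\eps,v)$ up to $\eps=0$, where they become holomorphic coordinates on $N$. This proves the convergence. In a normal frame of $N$ the complex Hessian of $|v|^2$ is $|dw|^2-\langle R^N(dz,d\overline z)v,v\rangle$, where $R^N$ is the curvature. This gives the signatures on the unit sphere bundle for $\eps=0$, and hence for small $\eps$.
\end{proof}

\subsection{Szeg\H{o} projections for lower energy forms}

We use the following part of the theorem of Hsiao and Marinescu.

\begin{theorem}[{\cite[\S\S3--4]{HM17}}]\label{thm:HM}
Let $X$ be compact of signature $(n_-,n_+)$, let $j\in\{n_-,n_+\}$ and $\lambda>0$. Then $\Pi_\lambda^{(j)}$ maps $\Omega^{0,j}(X)$ to itself and is not smoothing, while $\Box_b^{(j)}\Pi_\lambda^{(j)}$ is smoothing.
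\end{theorem}

\begin{lemma}\label{lem:range}
Let $X$ be compact of signature $(q,q+1)$.
\begin{enumerate}
\item[(a)] If $j\in\{q,q+1\}$ and $\Box_b^{(j)}$ has closed range, then $\dim\Ker\Box_b^{(j)}=+\infty$.
\item[(b)] If $\db_b\Omega^{0,q}(X)$ is closed in the $\cC$-topology, then $\Box_b^{(q)}$ has closed range.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Closed range means that $\Pi^{(j)}=\Pi_\lambda^{(j)}$ for some $\lambda>0$. An orthogonal projection of finite rank which preserves smoothness has a smooth kernel, and Theorem \ref{thm:HM} excludes this.

(b) The operator $\Box_b^{(q)}\Pi_1^{(q)}$ is smoothing, hence compact. If the range of $\Box_b^{(q)}$ is not closed, there are therefore eigenvalues $0<\lambda_i\to0$ with unit eigenforms $u_i$. Since $u_i=\lambda_i^{-1}\Box_b^{(q)}\Pi_1^{(q)}u_i$, these forms are smooth and $\|u_i\|_s\leq C_s\lambda_i^{-1}$ for all $s$.

We have $\Box_b^{(q-1)}\db{}_b^*u_i=\lambda_i\db{}_b^*u_i$, and $\Box_b^{(q-1)}$ has discrete spectrum. So $\db{}_b^*u_i=0$ for large $i$, which is also true if $q=0$. Then $u_i=\lambda_i^{-1}\db{}_b^*\db_bu_i$ is orthogonal to the closed forms, and $\|\db_bu_i\|_0=\lambda_i^{1/2}$. By the open mapping theorem there are $s$ and $C$ with $\|u_i\|_0\leq C\|\db_bu_i\|_s$. Interpolation gives
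\[
1\leq C'\|\db_bu_i\|_0^{3/4}\|\db_bu_i\|_{4s}^{1/4}\leq C''\lambda_i^{3/8-1/4},
\]
which is false for large $i$.
\end{proof}

\section{Abel relations on immersed tubes}

In this section $f:Y\to\CP^{2m}$ is a generically injective immersion which is \emph{not} injective, and $F:U\to\CP^{2m}$ is as in \eqref{eq:F}. We identify $Y$ with the zero section. Our aim is the following vanishing theorem.

\begin{theorem}\label{thm:vanish}
Let $p\in\{0,2m\}$. There is $\eps_1\in(0,\eps_0)$ such that
\[
\int_Ua\wedge v=0
\]
for every smooth $\db$-closed $(p,m)$-form $a$ with compact support in $U_{\eps_1}\setminus Y$ and every smooth $\db$-closed $(2m-p,m)$-form $v$ on $U$.
\end{theorem}

\subsection{Monodromy of the intersection points}

Let $\cG\subset\End(\C^{2m+1})$ be the Zariski open set of linear maps whose kernel contains none of the lines $f(y)$. For $g\in\cG$ the map $gf:Y\to\CP^{2m}$ is holomorphic. It is important that $g$ is allowed to be singular. Put
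\begin{align*}
\cZ&=\{(g,\xi,y)\in\cG\times U\times Y:F(\xi)=gf(y)\},\\
I&=\{(g,x,y)\in\cG\times Y\times Y:f(x)=gf(y)\}\subset\cZ,
\end{align*}
and denote their fibers over $g$ by $\cZ_g$ and $I_g$. Since $F$ is locally biholomorphic, so is $\cZ\to\cG\times Y$. Hence $\cZ\to\cG$ is a holomorphic submersion with fibers of dimension $m$.

For fixed $(x,y)$, the requirement that $g$ map the line $f(y)$ into the line $f(x)$ consists of $2m$ independent linear conditions. So $I$ is Zariski open in a vector bundle over $Y\times Y$. It is smooth and irreducible, of the same dimension as $\cG$. The map $I\to\cG$ is proper, and it is locally biholomorphic exactly at the points where $f$ and $gf$ are transverse. Let $\cG^0$ be the dense Zariski open set of its regular values. By B\'ezout's theorem, $I|_{\cG^0}\to\cG^0$ is a covering of degree $d^2$. In particular $I|_{\cG^0}$ is dense in $I$.

\begin{lemma}\label{lem:mono}
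The monodromy group of $I|_{\cG^0}\to\cG^0$ is transitive on ordered pairs of distinct points of a fiber.
\end{lemma}

\begin{proof}
Let $Y^\circ\subset Y$ be a dense Zariski open set on which $f^{-1}(f(y))=\{y\}$. The points of $I$ with $x\notin Y^\circ$ or $y\notin Y^\circ$ form a proper subvariety. Removing its image from $\cG^0$, we obtain a dense Zariski open set $\cG^1$. For $g\in\cG^1$, two distinct points $(x,y),(x',y')\in I_g$ satisfy $f(y)\neq f(y')$.

When $f(y)\neq f(y')$, the linear conditions imposed on $g$ by $(x,y)$ and by $(x',y')$ are independent. So the covering of $\cG^1$ by ordered pairs of distinct points is Zariski open in a vector bundle over the irreducible variety $\{f(y)\neq f(y')\}\subset Y^4$. It is therefore connected.
\end{proof}

Let $\mathbb B\subset\cG$ be a small ball around the identity. For $g\in\mathbb B$ the map $gf$ has a unique lift $\widetilde g:Y\to U$ close to the inclusion, and $\widetilde g(y)$ is holomorphic in $(g,y)$. The set
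\[
\cZ'=\{(g,\widetilde g(y),y):g\in\mathbb B,\ y\in Y\}
\]
is the image of a section of the locally biholomorphic map $\cZ|_{\mathbb B}\to\mathbb B\times Y$. So it is open and closed in $\cZ|_{\mathbb B}$. We put $S_g=I_g\cap\cZ'_g$.

\begin{lemma}\label{lem:S}
For $g\in\mathbb B\cap\cG^0$ the set $S_g$ has $\int_Yc_m(N)$ elements, and $\emptyset\neq S_g\neq I_g$. In particular $0<\int_Yc_m(N)<d^2$ and $d\geq2$.
\end{lemma}

\begin{proof}
The points of $S_g$ are the intersections of $\widetilde g$ with $Y$ in $U$. They are transverse, and $\widetilde g$ is homotopic to the inclusion. So their number is the self-intersection number $\int_Yc_m(N)$.

The sets $I\cap\cZ'$ and $I|_{\mathbb B}\setminus\cZ'$ are open and closed in $I|_{\mathbb B}$. Over the identity, the first contains the diagonal. The second contains the pairs $x\neq y$ with $f(x)=f(y)$, and such pairs exist. By density both sets meet $I|_{\cG^0}$. Each therefore restricts to a non-empty covering of the connected set $\mathbb B\cap\cG^0$.
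\end{proof}

\subsection{Degenerate translates and local coordinates}\label{sec:choices}

We now make several choices, which depend only on $f$.

\smallskip
\emph{Coordinates.} Take general homogeneous coordinates $[z_0:z:w]$ on $\CP^{2m}$, with $z,w\in\C^m$. Then the $(m-1)$-planes $\{z_0=0,\,z=0\}$ and $\{z_0=0,\,w=0\}$ miss $f(Y)$, and the $m$-plane $\Lambda=\{z=0\}$ is transverse to $f$. We use $(z,w)$ as affine coordinates on $\{z_0=1\}$, and write
\[
f^{-1}(\Lambda)=\{x_1,\dots,x_d\},\qquad f(x_i)=(0,c_i).
\]
For $\tau\in\C^m$ the map $\varpi=[z_0:w+\tau z_0]\circ f:Y\to\CP^m$ is finite of degree $d$. Fix $\tau$ so that all $c_i$ are regular values. Let $\sigma_i$ be a local inverse of $\varpi$ near $c_i$, and put $y_i=\sigma_i(c_i)$.

For $\zeta\in\C^m$ and an affine automorphism $\gamma$ of $\C^m$, define the linear map $g_{\zeta,\gamma}$ by
\begin{equation}
g_{\zeta,\gamma}(1,z,w)=(1,\zeta,\gamma(w+\tau)).
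\end{equation}
Its kernel is $\{z_0=0,\,w=0\}$, so it belongs to $\cG$. For $g_*:=g_{0,\rm id}$, the map $g_*f$ is $\varpi$ followed by the identification $\CP^m=\Lambda$. Hence $g_*\in\cG^0$ and $(x_i,y_i)\in I_{g_*}$.

\smallskip
\emph{A twisted canonical form.} Fix $k\geq2m+1$ such that $K_Y\otimes f^*\cO(k)$ is very ample. As $d\geq2$, it has a section $\omega$ which vanishes at one point of $\varpi^{-1}(c_1)$ but not at all of them. Near $c_i$ write
\[
\sigma_i^*\omega=h_i(w)\,dw_1\wedge\dots\wedge dw_m\otimes z_0^k.
\]
Then \emph{no $h_i$ is a polynomial}. Otherwise, by the identity theorem, $\omega$ would be the pull-back of this expression by $\varpi$ on all of $\{z_0\neq0\}\subset Y$. It would then vanish either at every point of $\varpi^{-1}(c_1)$ or at none.

\smallskip
\emph{A Stein cover.} The map $\pi=[z_0:z]\circ F$ is a holomorphic submersion from a neighborhood of $Y$ to $\CP^m$. Put $\ell_0=z_0$ and $\ell_j=z_0+z_j$ for $1\leq j\leq m$. The sets
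\[
D_j=\{2|\ell_j|>\max\nolimits_i|\ell_i|\},\qquad 0\leq j\leq m,
\]
cover $\CP^m$. Their intersection $D$ is connected and contains the point $z=0$. The manifolds $Y\cap\{\ell_j\neq0\}$ are affine, so by Siu's theorem \cite{Siu76} they have Stein open neighborhoods $V_j\subset U$. Fix $\delta>0$ so small that $\pi$ is defined on $U_\delta$ and
\begin{equation}\label{eq:cover}
U_\delta\cap\pi^{-1}(D_j)\subset V_j,\qquad 0\leq j\leq m.
\end{equation}

\smallskip
\emph{Charts.} Fix $r_0>0$ and disjoint neighborhoods $W_i\subset U_\delta\cap\pi^{-1}(D)$ of the points $x_i$, which $F$ identifies with $\{|z|<r_0,\ |w-c_i|<4r_0\}$. We take $r_0$ so small that $\sigma_i$ and $h_i$ are holomorphic on $\{|w-c_i|<4r_0\}$.

\smallskip
\emph{A region of parameters.} Fix $g_1\in\mathbb B\cap\cG^0$. The monodromy group is finite. So we can fix a connected open set $O\Subset\cG^0$ which contains $g_1$, $g_*$, and loops at $g_1$ realizing every element of this group.

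\subsection{Vanishing of the local residues}

Fix a Riemannian distance on $U\times Y$. Take $r>0$ such that, for $g\in\overline O$, distinct points of $I_g$ are more than $4r$ apart. By compactness there is then $\eps_1\in(0,\delta)$ such that
\begin{equation}\label{eq:close}
g\in\overline O,\quad(\xi,y)\in\cZ_g,\quad\xi\in\overline U_{\eps_1}
\quad\Longrightarrow\quad\operatorname{dist}((\xi,y),I_g)<r/2.
\end{equation}
Below we impose finitely many further smallness conditions, first on $r$ and then on $\eps_1$. None of them involves the form $a$.

Let $a$ be as in Theorem \ref{thm:vanish}. We regard it as a $(0,m)$-form with values in $F^*\cO(-l)$, where $l=0$ if $p=0$ and $l=2m+1$ if $p=2m$. Differentiation of homogeneous functions by $w_1$ is a holomorphic differential operator $\cO(j)\to\cO(j-1)$ on $\CP^{2m}$. It lifts to $U$, acts on bundle-valued $(0,m)$-forms, and commutes with $\db$. Thus
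\[
a_k:=\partial_{w_1}^{\,k-l}a
\]
is a $\db$-closed $(0,m)$-form with values in $F^*\cO(-k)$ and compact support in $U_{\eps_1}\setminus Y$.

On $\cZ$, the linear map $g$ identifies the line $f(y)$ with the line $F(\xi)$. The pull-backs of $a_k$ and $\omega$ therefore multiply to a scalar $\db$-closed $(m,m)$-form
\[
\eta=a_k(\xi)\wedge\omega(y)\quad\text{on }\cZ,
\]
whose support is proper over $\cG$. For $g\in O$ and $\iota\in I_g$ we define the \emph{local residue}
\begin{equation}
\phi(g,\iota)=\int_{\cZ_g\cap B(\iota,r)}\eta.
\end{equation}
By \eqref{eq:close}, the integrand vanishes at all points whose distance from $\iota$ lies between $r/2$ and $2r$. Locally we may therefore keep the ball fixed, and $\phi$ is the fiber integral of a $\db$-closed form with proper support. So $\phi$ is a holomorphic function on $I|_O$.

\begin{lemma}\label{lem:residue}
The function $\phi$ vanishes identically.
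\end{lemma}

\begin{proof}
The function
\[
\Theta(g)=\int_{\cZ'_g}\eta=\int_Y\widetilde g^{\,*}a_k\wedge\omega
\]
is holomorphic on $\mathbb B$. It vanishes near the identity, because $a_k$ vanishes near $Y$. Hence it vanishes on all of $\mathbb B$.

Recall that $\cZ'$ is open and closed in $\cZ|_{\mathbb B}$. So if $r$ is small and $g$ is near $g_1$, the set $\cZ_g\cap B(\iota,r)$ lies in $\cZ'_g$ for $\iota\in S_g$, and is disjoint from $\cZ'_g$ for the other $\iota\in I_g$. With \eqref{eq:close} this gives the Abel relation
\begin{equation}\label{eq:Abel}
\sum_{\iota\in S_g}\phi(g,\iota)=\Theta(g)=0\qquad\text{for $g$ near $g_1$.}
\end{equation}

Let $\phi_1,\dots,\phi_{d^2}$ be the germs at $g_1$ of the branches of $\phi$, indexed by $I_{g_1}$. Consider their space of linear relations
\[
R=\Big\{c\in\C^{d^2}:\sum\nolimits_jc_j\phi_j=0\Big\}.
\]
Analytic continuation along loops in $O$ shows that $R$ is invariant under the monodromy group. The orthogonal projection onto $R$ commutes with this group. By Lemma \ref{lem:mono} its diagonal entries are all equal, and so are its off-diagonal entries. Hence $R$ is one of four spaces: zero, the constant vectors, the vectors with sum zero, or $\C^{d^2}$.

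By \eqref{eq:Abel}, $R$ contains the indicator vector of $S_{g_1}$. By Lemma \ref{lem:S} this vector is not constant and has non-zero sum. So $R=\C^{d^2}$ and all $\phi_j$ vanish. Every component of $I|_O$ meets $I_{g_1}$, which proves the lemma.
\end{proof}

To use this at the degenerate point $g_*$ we need an elementary fact.

\begin{lemma}\label{lem:moment}
Let $h$ be holomorphic on $\{|w|<4r_0\}\subset\C^m$ and not a polynomial. Let $\mu$ be a complex measure with compact support in $\{|w|<r_0\}$. Suppose that $\int h(Aw+b)\,d\mu(w)=0$ for all $(A,b)\in\End(\C^m)\times\C^m$ near $({\rm id},0)$. Then $\mu$ annihilates all holomorphic polynomials.
\end{lemma}

\begin{proof}
The integral is holomorphic on the convex set $\{\|A\|<2,\ |b|<r_0\}$, so it vanishes there. Let $h^{(j)}$ be the homogeneous component of $h$ of degree $j$. Expanding at $(A,b)=0$ gives $\int h^{(j)}(Aw+b)\,d\mu=0$ for all $A$, $b$ and $j$.

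For infinitely many $j$ there is $e\in\C^m$ with $h^{(j)}(e)\neq0$. Taking $Aw+b=\ell(w)e$, we get $\int\ell^j\,d\mu=0$ for every affine function $\ell$. These powers span the polynomials of degree at most $j$.
\end{proof}

In the chart $W_i$ and the frame $z_0^{-l}$, let $\alpha_i(z,w)$ be the coefficient of $d\overline w_1\wedge\dots\wedge d\overline w_m$ in $a$. We write $dV$ for Lebesgue measure.

\begin{lemma}\label{lem:fiber}
For $\zeta$ near $0$, the set $\overline U_{\eps_1}\cap\pi^{-1}(\zeta)$ lies in the union of the balls $\{z=\zeta,\ |w-c_i|<r_0\}\subset W_i$. For each $i$ and each holomorphic function $\psi$ on $\{|w-c_i|<4r_0\}$,
\begin{equation}\label{eq:fiber}
\int_{|w-c_i|<r_0}\alpha_i(\zeta,w)\psi(w)\,dV(w)=0.
\end{equation}
\end{lemma}

\begin{proof}
As $\eps_1\to0$, the compact set $\overline U_{\eps_1}\cap\pi^{-1}(0)$ shrinks to $\{x_1,\dots,x_d\}$. This gives the first assertion when $\eps_1$ is small.

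Let $g=g_{\zeta,\gamma}$ with $(\zeta,\gamma)$ near $(0,{\rm id})$, so that $g\in O$. The map
\[
w\longmapsto(\xi,y)=\big((\zeta,w),\,\sigma_i(\gamma^{-1}w)\big)\in W_i\times Y,\qquad|w-c_i|<r_0,
\]
parametrizes an open piece of $\cZ_g$. If $r$ is small, this piece contains all points of $\cZ_g$ within distance $2r$ of $(x_i,y_i)$. If $\eps_1$ is small, those of its points with $\xi\in\overline U_{\eps_1}$ are within $r/2$ of $(x_i,y_i)$. So the local residue at the point of $I_g$ near $(x_i,y_i)$ is the integral of $\eta$ over this piece. Since $g$ preserves $z_0$, Lemma \ref{lem:residue} gives, after removing a non-zero Jacobian factor,
\[
\int_{|w-c_i|<r_0}h_i(\gamma^{-1}w)\,\partial_{w_1}^{\,k-l}\alpha_i(\zeta,w)\,dV(w)=0.
\]
By Lemma \ref{lem:moment}, centered at $c_i$, the function $\partial_{w_1}^{\,k-l}\alpha_i(\zeta,\cdot)$ annihilates all holomorphic polynomials. The operator $\partial_{w_1}$ is surjective on polynomials, so integration by parts shows that $\alpha_i(\zeta,\cdot)$ annihilates them too. The Taylor expansion of $\psi$ now gives \eqref{eq:fiber}.
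\end{proof}

\subsection{Vanishing of the global pairing}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
The $m+1$ Stein sets $V_0,\dots,V_m$ form a Leray cover of their union. On this union the Dolbeault class of $v$ is therefore represented by an alternating \v{C}ech $m$-cocycle. Such a cocycle is a single holomorphic $(2m-p)$-form $\psi$ on $V_0\cap\dots\cap V_m$.

Let $\{\chi_j\}$ be a partition of unity on $\CP^m$ subordinate to $\{D_j\}$. By \eqref{eq:cover}, the functions $\chi_j\circ\pi$ form a partition of unity on $U_\delta$ subordinate to $\{V_j\}$. The \v{C}ech--Dolbeault isomorphism gives
\[
v=\pm\,\psi\wedge\pi^*\beta+\db v'\quad\text{on }U_\delta,\qquad
\beta=\sum_{s}\operatorname{sgn}(s)\,\chi_{s(0)}\,\db\chi_{s(1)}\wedge\dots\wedge\db\chi_{s(m)},
\]
where $v'$ is smooth and $s$ runs over the permutations of $\{0,\dots,m\}$. The form $\beta$ has compact support in $D$. Since $a$ is $\db$-closed with compact support in $U_\delta$, Stokes' formula yields
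\begin{equation}
\int_Ua\wedge v=\pm\int_D\pi_*(a\wedge\psi)\wedge\beta.
\end{equation}

Here $a\wedge\psi$ is a $\db$-closed $(2m,m)$-form on $U_\delta\cap\pi^{-1}(D)$, with support proper over $D$. So $\pi_*(a\wedge\psi)$ is a holomorphic $m$-form on $D$. The form $\psi$ is holomorphic on each $W_i$, so by Lemma \ref{lem:fiber} this $m$-form vanishes near $z=0$. As $D$ is connected, it vanishes identically.
\end{proof}

\section{Closed range and the rank of the Szeg\H{o} projections}

\subsection{Closed range for boundaries}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Put $m=q+1$. The domain $\Omega$ has dimension $2m$ and satisfies $Z(m)$. Let $\mathcal C\subset\mathcal A^{0,m}$ be the kernel of the restriction map to $\Omega^{0,m}(X)$.

We first show that $\db\mathcal C$ is closed in $\mathcal A^{0,m+1}$. The conjugate Hodge star maps $\mathcal C$ onto $\mathcal D^{2m,m}$ and carries $\db$ to $\pm\db{}^*$, see \cite[\S5.1]{FK72}. So it is enough to consider $\db{}^*\mathcal D^{2m,m}$. If $\beta$ lies in this space, then $\beta-\db{}^*G\,\db\beta$ is $\db$-closed by Theorem \ref{thm:KR}(a). It also lies in the range of $\db{}^*$, so it is zero. Thus $\db{}^*\mathcal D^{2m,m}$ is the fixed space of the continuous operator $\db{}^*G\,\db$ on $\mathcal A^{2m,q}$, and it is closed.

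Let $E\subset\Omega^{0,m}(X)$ be the space of restrictions of $\db$-closed elements of $\mathcal A^{0,m}$. Choose a continuous linear extension operator $\alpha\mapsto\widetilde\alpha$ from $\Omega^{0,m}(X)$ to $\mathcal A^{0,m}$. Then $\alpha\in E$ if and only if $\db\widetilde\alpha\in\db\mathcal C$, so $E$ is closed. By Theorem \ref{thm:KR}(a), the range of $\db_b:\Omega^{0,q}(X)\to E$ has finite codimension. A continuous operator between Fr\'echet spaces with this property has closed range. Lemma \ref{lem:range}(b) completes the proof.
\end{proof}

\subsection{Finiteness of the Szeg\H{o} spaces on immersed tubes}

Let $f$ be as in \S2, let $p\in\{0,2m\}$, and put $X=X_\eps$ with $0<\eps<\eps_1$. Recall that $n=2m-1$ and $q=m-1$. The domain $U_\eps$ has $q+1$ negative Levi eigenvalues, so it satisfies $Z(q)$. Let $H\subset\mathcal B^{p,q}$ be the finite dimensional space of restrictions of $\mathcal H^{p,q}(U_\eps)$.

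Let $Q$ be the orthogonal projection, in the $L^2$ completion of $\mathcal B^{p,q}$, onto the orthogonal complement of $\db_b\mathcal B^{p,q-1}$. If $q=0$ it is the identity. If $q\geq1$, Hodge theory in degree $q-1$ gives
\begin{equation}\label{eq:Q}
Qu=u-\db_bG_b\db{}_b^*u,\qquad u\in\mathcal B^{p,q}.
\end{equation}
In both cases $Q$ preserves smoothness. We also define antilinear isomorphisms $\sharp:\mathcal B^{p,j}\to\mathcal B^{2m-p,n-j}$ by $\int_Xu\wedge\sharp u'=(u|u')$. They act pointwise, and $\db_b\,\sharp=\pm\,\sharp\,\db{}_b^*$ by Stokes' formula.

\begin{theorem}\label{thm:finite}
If $u$ is an $L^2$ form of bidegree $(p,q)$ on $X$ with $\db_bu=0$, then $Qu\in QH$.
\end{theorem}

\begin{proof}
The current $T(v)=\int_Xu\wedge v$ on $U$ has bidegree $(p,m)$, is $\db$-closed, and is supported in $X$. Dolbeault cohomology with compact supports can be computed by smooth forms or by currents. So $T=a+\db T'$, where $a$ is a smooth $\db$-closed form, $T'$ is a current, and both have compact support in $U_{\eps_1}\setminus Y$. Theorem \ref{thm:vanish} gives
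\begin{equation}\label{eq:pairing}
\int_Xu\wedge v=0
\end{equation}
for all smooth $\db$-closed $(2m-p,m)$-forms $v$ on $U$. By Lemma \ref{lem:tube}, Theorem \ref{thm:Runge} applies with $\kappa=m$. Hence \eqref{eq:pairing} holds for all $\db$-closed $v$ smooth on $\overline U_\eps$.

Let $u'$ be a smooth form in the range of $Q$ which is orthogonal to $QH$, and hence to $H$. Then $\sharp u'$ is $\db_b$-closed, and $\int_X\theta\wedge\sharp u'=0$ for all $\theta\in H$. By Theorem \ref{thm:KR}(b), $\sharp u'$ has a smooth $\db$-closed extension to $\overline U_\eps$. So $(u|u')=0$ by \eqref{eq:pairing}.

Such forms $u'$ are dense in the orthogonal complement of $QH$ in the range of $Q$, because both $Q$ and the orthogonal projection onto $QH$ preserve smoothness. Therefore $Qu\in QH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tube}]
Suppose first that $f$ is not an embedding, and take $\eps$ smaller than the numbers $\eps_1$ for both values of $p$. If $u\in\Ker\Box_b^{(q)}$, then $u=Qu$. By Theorem \ref{thm:finite} with $p=0$, this kernel has finite dimension and consists of smooth forms.

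If $u\in\Ker\Box_b^{(q+1)}$, then $\sharp u$ is a $\db_b$-closed form of bidegree $(2m,q)$. By Theorem \ref{thm:finite} with $p=2m$, the map $u\mapsto Q\sharp u$ has finite rank. This map is injective. Indeed, if $Q\sharp u=0$, then $\sharp u$ is an $L^2$ limit of elements of $\db_b\mathcal B^{2m,q-1}$, and $\db_bu=0$ gives $(u|u)=\int_Xu\wedge\sharp u=0$. In all other degrees the kernel has finite dimension by subellipticity. This proves the last assertion of the theorem and the implication (ii)$\Rightarrow$(iv). Lemma \ref{lem:S} proves (v)$\Rightarrow$(iv).

Suppose now that $f$ is an embedding. Then (v) is the self-intersection formula. For small $\eps$ the map $F$ is injective near $\overline U_\eps$, and $\CP^{2m}\setminus F(\overline U_\eps)$ is a domain as required in (iii). Finally, (iii)$\Rightarrow$(i) is Theorem \ref{thm:bound}, and (i)$\Rightarrow$(ii) is Lemma \ref{lem:range}(a).
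\end{proof}

\subsection{Examples without closed range}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ be any connected projective manifold of dimension $m=q+1$. Embed it in $\CP^K$ by all sections of the cube of a very ample line bundle. Then $K+1\geq\binom{m+3}{3}\geq2m+2$, and every subscheme of $Y$ of length at most four is linearly independent.

Choose $y_1\neq y_2$ in $Y$ and a third point $o$ on the line joining them. By the independence just noted, $o$ lies neither on $Y$, nor on a tangent line, nor on another secant line. Projection from $o$ is thus an immersion $Y\to\CP^{K-1}$ which identifies $y_1$ with $y_2$ and no other pair.

If $K-1>2m$, project further to $\CP^{2m}$ from a general center. The center misses the union of the projective tangent spaces, which has dimension at most $2m$. It also misses the cone over the image with vertex at a fixed point $y_0\neq y_1,y_2$, which has dimension at most $m+1$. We obtain an immersion $f:Y\to\CP^{2m}$ with $f(y_1)=f(y_2)$ and $f^{-1}(f(y_0))=\{y_0\}$. The double point set of an immersion is Zariski closed, so $f$ is generically injective.

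By Theorem \ref{thm:tube}, all the kernels $\Ker\Box_b^{(j)}$ on $X_\eps$ have finite dimension when $\eps$ is small. The bound on $\eps$ does not involve the metric or the volume form. By Lemma \ref{lem:range}(a), the range is not closed in degrees $q$ and $q+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) The limit is given by the expansion on the diagonal in \cite[\S1.1]{Sh25}, since $n+1=2m$. On the other hand $\Pi^{(q)}$ projects onto a finite dimensional space of smooth forms. So $\Pi^{(q)}P\,\Pi^{(q)}$ is bounded, and the spectrum of $k^{-1}\Pi^{(q)}P\,\Pi^{(q)}$ misses the support of $\chi$ for large $k$.

(b) By \eqref{eq:Q} and Theorem \ref{thm:finite}, each class in $H_b^q(X_\eps)$ has a representative in $QH$. The second assertion follows from Lemma \ref{lem:range}(b).

(c) By Lemma \ref{lem:tube} the limit is the unit sphere bundle of $N$, with the circle acting on the fibers. It bounds the complement of the closed unit ball bundle in $\mathbb P(N\oplus\C)$. So Theorem \ref{thm:bound} and Lemma \ref{lem:range}(a) apply.
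\end{proof}

\subsection{Examples with a positive line bundle}

\begin{proof}[Proof of Theorem \ref{thm:kodaira}]
We may assume $n_-\leq n_+$, and we put $n=n_-+n_+$. Let $A$ be a diagonal matrix on $\C^{n+3}$ whose entries $a_0,\dots,a_{n+2}$ are linearly independent over $\mathbb Q$. Let $\xi=\sum_ja_jz_j\partial_{z_j}$ be the corresponding vector field. Put
\[
E=\operatorname{span}\{e_{2j}+e_{2j+1}:0\leq j\leq n_-\},\qquad Y=\mathbb P(E)\subset\CP^{n+2}.
\]
We have $Ae\notin E$ for every non-zero $e\in E$. So the vector field induced by $\xi$ on $\CP^{n+2}$ has non-zero normal component at every point of $Y$.

Let $U$ be the image, under the exponential map, of the short vectors orthogonal to $TY\oplus\C\xi$. For a small disc $\Delta$, the map $(t,x)\mapsto e^{tA}x$ is a diffeomorphism from $\Delta\times U$ onto a neighborhood $W$ of $Y$. The fibers of the projection $\nu:W\to U$ are plaques of a holomorphic foliation. So $U$ has a complex structure of dimension $n+1$ for which $\nu$ is a holomorphic submersion. The normal bundle of $Y$ in $U$ is the quotient of $\cO(1)^{\oplus(n_++2)}$ by $\C\xi$. Hence $U$ is a positive tube of rank $n_++1$. By Lemma \ref{lem:tube}, for small $\eps$ the real analytic hypersurface $X=X_\eps$ has signature $(n_-,n_+)$.

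Let $L\to U$ be the line bundle whose sections over $V\subset U$ are the sections of $\cO(1)$ over $\nu^{-1}(V)$ annihilated by $\xi$. Then $\nu^*L=\cO(1)$ and $L|_Y=\cO(1)$. Extend the Fubini--Study metric of $L|_Y$ smoothly to $U$ and multiply it by $e^{-C\rho}$. Along $Y$ the complex Hessian of $\rho$ is semipositive with kernel $TY$. So for large $C$ the curvature is positive along $Y$. After decreasing $U$ and $\eps$, it is positive on $U$.

Consider a CR section of $L^k$ on $X$, or a smooth CR map from $X$ to a projective space. The Levi form has eigenvalues of both signs, so by Lewy's theorem either object extends holomorphically to a neighborhood of $X$. Each $U_t$, $0<t\leq\eps$, has a positive Levi eigenvalue. The Hartogs--Levi theorem therefore extends holomorphic sections and meromorphic functions inward across each $X_t$. They then extend across $Y$, which has codimension at least two. Pulling back by $\nu$, we obtain holomorphic sections of $\cO(k)$, or meromorphic functions, on a connected neighborhood of $Y$ in $\CP^{n+2}$, and these are annihilated by $\xi$.

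Every meromorphic function on a connected neighborhood of a projective line in $\CP^{n+2}$ is rational \cite{Ba68}. So a section as above is a rational section of $\cO(k)$. Its polar divisor misses $Y$ and is thus empty, so the section is a homogeneous polynomial of degree $k$. Since $\xi z^\alpha=(\sum_ja_j\alpha_j)z^\alpha$, and this factor is non-zero for $\alpha\neq0$, the polynomial is zero.

Likewise, the affine coordinates of the CR map give rational functions invariant under the group $\{e^{tA}\}$. This group is Zariski dense in the diagonal torus, so these functions are constant.
\end{proof}

\end{document}
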